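\documentclass[a4paper]{article}

\usepackage{a4wide,amsmath,amsthm,amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof that the double chain has many\\ non-crossing acyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note concerns the largest numbers of non-crossing spanning trees and forests that $N$ points in the plane can have. The best known lower bounds, $\Omega(12.52^N)$ and $\Omega(13.61^N)$, were obtained by Huemer and de Mier on the double chain, by means of singularity analysis and a Gaussian limit law. We give a short elementary proof, which also raises the bounds to $\Omega(12.82^N)$ and $\Omega(13.82^N)$. The trees are grown by repeating one reversible operation, and they are counted by a product of binomial coefficients.
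\end{abstract}

\section{Introduction}

Let $P$ be a set of $N$ points in the plane, no three on a line. A graph with vertex set $P$ and straight edges is \emph{non-crossing} (abbreviated nc-) when its edges meet only at shared endpoints. By a theorem of Ajtai et al.~\cite{ajtai}, the number of nc-graphs on $P$ is at most exponential in $N$, and much work has gone into finding the best base of the exponential for particular classes of graphs. We deal with spanning trees and forests. For spanning trees, the current upper bound is $O(88.77^N)$, due to Ma et al.~\cite{MSTW}.

The lower bounds come from the \emph{double chain}. It is made of a convex \emph{upper chain} $u_1,\ldots,u_p$ and a concave \emph{lower chain} $v_1,\ldots,v_q$, both labelled from left to right, such that every line through two upper points passes above the lower chain and every line through two lower points passes below the upper chain. The double chain on $N=2n$ points is the one with $p=q=n$. An edge between the two chains is called \emph{interior}.

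Garc\'ia, Noy and Tejel~\cite{GNT} found $\Omega(9.35^N)$ nc-spanning trees on the double chain. The base was raised to $10.42$ by Dumitrescu~\cite{D99}, to $12.00$ by Dumitrescu et al.~\cite{DSST}, and to $12.52$ by Huemer and de Mier~\cite{HM}. The last paper also gives $\Omega(13.61^N)$ nc-forests, as well as an upper bound of $O(22.12^N)$ for the nc-spanning trees of this point set, which we do not revisit. In~\cite{HM} a forest is chosen on each chain, and the two forests are then linked according to four rules. To count the outcomes, one derives quartic equations for generating functions of marked forests, locates their dominant singularities, applies a Gaussian limit law to the number of components, and optimizes two parameters numerically.

Our contribution is a proof that needs none of these steps and gives $\Omega(12.82^N)$ nc-spanning trees and $\Omega(13.82^N)$ nc-forests. We let the point set grow together with the tree: at each step a small tree is inserted into one of the chains and is hung from the other chain by a single edge. In this way forests in convex position never have to be enumerated, and the only enumerative input is the classical count of nc-trees in convex position.

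Several ingredients have precedents. Hanging a component from the opposite chain by its leftmost vertex is one of the four rules of~\cite{HM}, where it is applied to some components of the lower chain. The free choice of a side at each step is akin to the orientation of bridges in~\cite{D99,DSST}. Keeping track of the points still available while a graph grows is familiar from production matrices~\cite{HPS}, and our two counters trace a walk in the quarter plane, as in Mullin's encoding of tree-rooted maps (see~\cite{bernardi}). The passage from trees to forests is an idea of~\cite{HM}.

Section~\ref{sec:lbound} contains the construction and the bound for spanning trees. The formula for points in convex position that it uses is known; we include a proof in Section~\ref{sec:convex} for completeness. The bound for forests is deduced in Section~\ref{sec:forests}.

\section{The lower bound}\label{sec:lbound}

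This section is devoted to our main result.

\begin{theorem}\label{thm:trees}
The number of non-crossing spanning trees of the double chain on $N$ points is $\Omega(12.82^N)$.
\end{theorem}

Four points of a double chain are in convex position exactly when they all lie on one chain or two lie on each. Taking the diagonals of these quadrilaterals, we see that the crossing pairs of edges are
\begin{itemize}
\item[x1)] $u_iu_j$ and $u_ku_\ell$, or $v_iv_j$ and $v_kv_\ell$, with $i<k<j<\ell$;
\item[x2)] $u_iv_j$ and $u_kv_\ell$, with $i<k$ and $j>\ell$.
\end{itemize}
Only the order along each chain matters. We may therefore forget the coordinates, regard a double chain as two ordered rows of points, and insert new points anywhere in a row. By a \emph{piece} we mean an nc-spanning tree of a single row of one or more points, that is, of points in convex position labelled in order.

Let $T$ be an nc-spanning tree of a double chain with $p\geq 1$ upper and $q\geq 1$ lower points. By x2), its interior edges are linearly ordered from left to right. So there is a \emph{last edge} $u_iv_j$, such that every interior edge $u_kv_\ell$ of $T$ has $k\leq i$ and $\ell\leq j$. We call $p-i$ and $q-j$ the upper and lower \emph{reserves} of $T$.

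A \emph{graft} is specified by
\begin{itemize}
\item[a1)] one of the two chains,
\item[a2)] a piece $S$, and
\item[a3)] two integers $a,b\geq 0$.
\end{itemize}
It can be applied to $T$ provided that $a\leq p-i$ and $b\leq q-j$, and it acts as follows (see Figure~\ref{fig:graft}).
\begin{itemize}
\item[t1)] If the chosen chain is the upper one, insert a copy of $S$ on new consecutive points immediately after $u_{i+a}$, and join its leftmost vertex to $v_{j+b}$.
\item[t2)] If it is the lower one, insert a copy of $S$ on new consecutive points immediately after $v_{j+b}$, and join its leftmost vertex to $u_{i+a}$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\begin{scope}
  \foreach \k in {1,...,4}{
    \coordinate (u\k) at (\k,1.5); \coordinate (v\k) at (\k,0);}
  \draw (u1) to[bend left=45] (u4);
  \draw (u2) to[bend left=50] (u3);
  \draw (v1) to[bend right=30] (v2);
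  \draw (v3) to[bend right=30] (v4);
  \draw (v1) to[bend right=55] (v4);
  \draw (u1)--(v1);
  \draw[line width=1.8pt] (u2)--(v2);
  \foreach \k in {1,...,4}{\fill (u\k) circle (2.5pt); \fill (v\k) circle (2.5pt);}
\end{scope}
\draw[->] (4.8,0.75)--(6.2,0.75);
\begin{scope}[xshift=6cm]
  \foreach \k in {1,...,7}{\coordinate (u\k) at (\k,1.5);}
  \foreach \k in {1,...,4}{\coordinate (v\k) at (2*\k-1,0);}
  \draw (u1) to[bend left=40] (u7);
  \draw (u2) to[bend left=50] (u3);
  \draw (u4) to[bend left=55] (u6);
  \draw (u5) to[bend left=30] (u6);
  \draw (v1) to[bend right=15] (v2);
  \draw (v3) to[bend right=15] (v4);
  \draw (v1) to[bend right=30] (v4);
  \draw (u1)--(v1);
  \draw (u2)--(v2);
  \draw[line width=1.8pt] (u4)--(v3);
  \foreach \k in {1,2,3,7}{\fill (u\k) circle (2.5pt);}
  \foreach \k in {1,...,4}{\fill (v\k) circle (2.5pt);}
  \foreach \k in {4,5,6}{\draw[fill=white] (u\k) circle (3pt);}
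\end{scope}
\end{tikzpicture}
\caption{A graft on the upper chain with $a=b=1$. The new points are white and the last edge of each tree is thick. The reserves change from $(2,2)$ to $(3,1)$.}
\label{fig:graft}
\end{figure}

\begin{lemma}\label{lem:graft}
Let $T'$ be obtained from $T$ by a graft.
\begin{itemize}
\item[(i)] $T'$ is a non-crossing spanning tree of the enlarged double chain.
\item[(ii)] The graft subtracts $a$ from the upper reserve and $b$ from the lower reserve, and adds the number of edges of $S$ to the reserve of the chosen chain.
\item[(iii)] Both $T$ and the graft can be recovered from $T'$.
\end{itemize}
\end{lemma}

\begin{proof}
The graph $T'$ consists of two disjoint trees and an edge between them, so it is a tree. The old points keep their order and the new points are consecutive, so there is no crossing of type x1). No old interior edge has an endpoint to the right of $u_{i+a}$ or of $v_{j+b}$. Hence there is no crossing of type x2), and the new interior edge is the last edge of $T'$. With the points of $T'$ labelled afresh, this edge is
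\begin{equation}\label{eq:last}
u_{i+a+1}v_{j+b}\ \text{ in case t1)},\qquad u_{i+a}v_{j+b+1}\ \text{ in case t2)}.
\end{equation}
Since $S$ has one more vertex than it has edges, we have proved (i) and (ii).

For (iii), delete the last edge of $T'$. The component that contains $u_1$ is $T$, and the other one is $S$, lying on the chosen chain. Now $T$ determines $i$ and $j$, and~(\ref{eq:last}) determines $a$ and $b$.
\end{proof}

So it suffices to exhibit many sequences of grafts that never overdraw the reserves. Let $m$ be a positive integer. A \emph{round} is a sequence of $2m$ grafts such that
\begin{itemize}
\item[r1)] each chain is chosen $m$ times,
\item[r2)] on each chain, the $m$ pieces have $2m$ edges altogether, and
\item[r3)] the $2m$ values of $a$ add up to $2m$, and so do the $2m$ values of $b$.
\end{itemize}
By Lemma~\ref{lem:graft}(ii), a round takes a total of $2m$ from each reserve and gives a total of $2m$ back. Therefore, \emph{if both reserves of a tree are at least $2m$, then every round can be applied to it, and the reserves after the round are the same as before it}. Each chain gains $3m$ points in the process.

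To count rounds we use the following classical formula, proved in Section~\ref{sec:convex}.

\begin{proposition}\label{prop:pieces}
There are $\frac17\binom{7m}{2m}$ sequences of $m$ pieces with $2m$ edges altogether.
\end{proposition}

The choices in r1), r2) and r3) are independent, and there are $\binom{4m-1}{2m}=\frac12\binom{4m}{2m}$ ways to write $2m$ as an ordered sum of $2m$ non-negative integers. The number of rounds is thus
$$K_m=\binom{2m}{m}\left(\frac17\binom{7m}{2m}\right)^2\left(\frac12\binom{4m}{2m}\right)^2 .$$
For fixed integers $x>y>0$, Stirling's formula gives $\binom{xm}{ym}^{1/m}\to x^x/\bigl(y^y(x-y)^{x-y}\bigr)$. Hence
$$\lim_{m\to\infty}K_m^{1/(6m)}
=\left(4\cdot\left(\frac{7^7}{2^2\,5^5}\right)^2\cdot 16^2\right)^{1/6}
=2\left(\frac{7^7}{5^5}\right)^{1/3}>12.82,$$
because $7^7/5^5>263.5>6.41^3$. From now on, fix $m$ such that $c=K_m^{1/(6m)}$ is greater than $12.82$.

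Let $t(n)$ be the number of nc-spanning trees of the double chain on $N=2n$ points. For $n>2m$, write $n=n_0+3mr$ with integers $r\geq 0$ and $2m<n_0\leq 5m$. Start with the tree formed by the paths $u_1u_2\cdots u_{n_0}$ and $v_1v_2\cdots v_{n_0}$ and the edge $u_1v_1$. Both its reserves equal $n_0-1\geq 2m$, so we can apply any $r$ rounds in succession, and we end with $n$ points on each chain. Undoing the grafts one at a time by Lemma~\ref{lem:graft}(iii) shows that the $K_m^r$ resulting trees are distinct. Therefore
\begin{equation}\label{eq:main}
t(n)\geq K_m^r=c^{2(n-n_0)}\geq c^{-10m}\,c^{2n}.
\end{equation}
As $c^{-10m}$ is a constant, Theorem~\ref{thm:trees} is proved. \qed

\section{Non-crossing trees on points in convex position}\label{sec:convex}

Here we recall the standard argument behind Proposition~\ref{prop:pieces} (see, for instance,~\cite{FN}). Let $B(z)=1+z+3z^2+12z^3+\cdots$ be the formal power series that counts pieces by their number of edges.

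Take a piece on the points $1,\ldots,s$, with $s\geq 2$, and let $k$ be the largest neighbour of $1$. An edge from a point before $k$ to a point after $k$ would either cross the edge $\{1,k\}$ or contradict the choice of $k$. So the piece is the union of a tree on $[1,k]$ and a tree on $[k,s]$. Deleting $\{1,k\}$ splits the former into two trees; let $h$ be the largest vertex of the one containing $1$. The other one has no vertex $x<h$, since its path from $x$ to $k$ would cross the path from $1$ to $h$. Thus the piece consists of the edge $\{1,k\}$ and three pieces, on $[1,h]$, $[h+1,k]$ and $[k,s]$. Conversely, any three pieces assembled in this way form a piece, and hence
$$B(z)=1+zB(z)^3.$$

The Lagrange inversion formula~\cite[Theorem A.2]{FS} states that if $W=z\phi(W)$ with $\phi(0)\neq0$, then $[z^e]H(W)=\frac1e[w^{e-1}]H'(w)\phi(w)^e$ for every power series $H$ and every $e\geq1$. We take $W=B-1$, $\phi(w)=(1+w)^3$, $H(w)=(1+w)^m$ and $e=2m$, and obtain
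$$[z^{2m}]B(z)^m=\frac12\binom{7m-1}{2m-1}=\frac17\binom{7m}{2m},$$
which is Proposition~\ref{prop:pieces}. \qed

\section{Relationship between trees and forests}\label{sec:forests}

Huemer and de Mier~\cite[Section 4]{HM} observed that allowing isolated vertices adds at least one to the base of the exponential. In our situation this follows from the Cauchy--Schwarz inequality.

\begin{corollary}
The number of non-crossing forests of the double chain on $N$ points is $\Omega(13.82^N)$.
\end{corollary}

\begin{proof}
Set $t(0)=1$. Then $t(k)\geq c^{-10m}c^{2k}$ for all $k\geq 0$: for $k>2m$ this is~(\ref{eq:main}), and otherwise the right-hand side is less than $1$. Let $N=2n$. Select $k$ points on each chain, draw an nc-spanning tree of the double chain that they form, and leave the other points isolated. The selected points are exactly the non-isolated ones, so no forest arises twice. The number of nc-forests is therefore at least
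$$\sum_{k=0}^n\binom{n}{k}^2t(k)
\geq c^{-10m}\sum_{k=0}^n\left(\binom nk c^k\right)^2
\geq\frac{c^{-10m}}{n+1}\left(\sum_{k=0}^n\binom nk c^k\right)^2
=\frac{c^{-10m}}{n+1}\,(1+c)^{N}.$$
Since $1+c>13.82$, this is $\Omega(13.82^N)$.
\end{proof}

\end{document}
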